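\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}

\def\<{\langle}
\def\>{\rangle}
\def\Ae{\mathcal A}
\def\He{\mathcal H}
\def\Ke{\mathcal K}
\def\Le{\mathcal L}
\def\Me{\mathcal M}
\def\Ne{\mathcal N}
\def\Rr{\mathcal R}
\def\Ue{\mathcal U}
\def\We{\mathcal W}
\def\Ze{\mathcal Z}
\def\qed{{\hfill $\square$}}

\title{Finite range projections and quasi-free Markov states in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We prove that the image of any finite range projection on a two-dimensional space has an orthonormal basis of vectors with uniformly bounded supports. No translation invariance is assumed, and the result holds on planar lattices and on arbitrary planar graphs. Consequently, faithful quasi-free Markov states in two dimensions are Gibbs states of local commuting Hamiltonians.
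\end{abstract}

\section{Introduction}

Let $(w_k)$ be an orthonormal family in $\ell^2(\mathbb Z^d)\otimes\mathbb C^m$, whose members are supported in sets of uniformly bounded diameter. Then the projection
\begin{equation}\label{eq:wannier}
P=\sum_k |w_k\>\<w_k|
\end{equation}
has finite range, that is, its matrix elements vanish between sufficiently distant sites. In solid state physics, such projections are called strictly local, and the vectors $w_k$ are called compactly supported Wannier functions.

For $d=1$, Sathe, Harper and Roy \cite{shr} proved the converse: every projection of finite range has the form (\ref{eq:wannier}), with or without translation invariance. For $d\ge2$, they found bases with compact support along one axis, and obtained (\ref{eq:wannier}) only under additional assumptions. To our knowledge, no proof of the converse in the plane has been published. The Chern number is known to give no obstruction. This was shown in \cite{cmst} for periodic projections (see \cite{read} for other symmetry classes) and in \cite{saroy} without periodicity, but these results do not provide the basis. The difficulty is orthogonality: the columns of $P$ have bounded supports and span its image, but orthogonalization generally spreads them out.

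A related question concerns quantum Markov networks, that is, states on a graph that saturate strong subadditivity of entropy whenever the middle region separates the other two. A faithful Markov network is a Gibbs state of a local Hamiltonian \cite{leipou}. Brown and Poulin \cite{bropou} proved that the local terms can be chosen to commute if the graph has no triangles. They gave a planar example where this becomes possible only after coarse-graining, and asked whether coarse-graining always suffices. For quasi-free states of fermions, one would expect the density to have the form
\begin{equation}\label{eq:gibbs}
\rho={\rm const}\cdot\prod_k e^{-\epsilon_k b_k^*b_k},
\end{equation}
where the $b_k$ satisfy the canonical anticommutation relations and have uniformly bounded supports.

Here we establish (\ref{eq:wannier}) and (\ref{eq:gibbs}) in dimension two. The sites may form any locally finite metric space of asymptotic dimension at most two. In the plane and on planar graphs, the diameter of the supports is at most an absolute constant times the range. It does not depend on the dimensions of the spaces at the sites, and no auxiliary degrees of freedom are added. This settles the problem of \cite{shr} for $d=2$, and the question of \cite{bropou} for quasi-free states in two dimensions. We do not settle the latter for interacting states, and we do not obtain (\ref{eq:wannier}) for $d\ge3$.

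Section 2 fixes the notation and states the two results that we take from the literature. In Section 3 we show that, in one dimension, a positive contraction of finite range can be replaced by a projection of finite range without changing its action on the eigenspaces for $0$ and $1$. Section 4 applies this along the boundaries of two-dimensional regions and proves the main results, Theorems \ref{thm:main} and \ref{thm:markov}.

\section{Preliminaries}

\subsection{Operators of finite range}

Throughout, $(\Lambda,d)$ is a metric space whose bounded subsets are finite. Each $x\in\Lambda$ carries a separable Hilbert space $\He_x$, and $\He=\bigoplus_x\He_x$. For $A\subseteq\Lambda$, we write $1_A$ for the projection onto $\He_A=\bigoplus_{x\in A}\He_x$.

All operators are bounded. An operator $T$ is supported in $A$ if $T=1_AT1_A$. It has range $r$ if $T_{xy}:=1_{\{x\}}T1_{\{y\}}$ vanishes whenever $d(x,y)>r$. The closure of $T\He$ will be called the image of $T$, and its dimension, finite or infinite, is the rank of $T$.

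\subsection{Two-dimensional spaces}

An $(s,R)$-colouring of $\Lambda$ is a partition into sets of diameter at most $R$, which are divided into three families, so that distinct members of the same family are at distance greater than $s$. The space has asymptotic dimension at most two if for every $s$ it has an $(s,R)$-colouring with some finite $R$.

The three-coloured hexagonal tiling shows that a subset of the Euclidean plane has an $(s,3s)$-colouring for every $s>0$. For graphs with the path metric, we have the following result.

\begin{thm}\label{thm:graphs} \cite{bonamy}
For every closed surface there is a constant $c$, such that each finite connected graph embeddable in this surface has an $(s,cs)$-colouring for all $s>0$.
\end{thm}

\subsection{Quasi-free states}\label{sec:car}

Here $\Lambda$ is finite and each site carries finitely many fermionic modes $a_i$. They generate a CAR algebra $\Ae$, which is a full matrix algebra. The modes at sites in $A$ generate the subalgebra $\Ae(A)$. An element is even if it is fixed by the automorphism $a_i\mapsto-a_i$. Even elements of $\Ae(A)$ commute with $\Ae(\Lambda\setminus A)$.

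For a partition $\Lambda=A\cup B\cup C$ and a state with density $\rho$, consider the equality of von Neumann entropies of restrictions
\begin{equation}\label{eq:ssa}
S(\rho)+S(\rho_B)=S(\rho_{A\cup B})+S(\rho_{B\cup C}).
\end{equation}
For even states this is equivalent to the Markov property \cite{moriya}. We will use the following description.

\begin{thm}\label{thm:factor} \cite[Corollary 1 and Theorem 7]{jencova}
A faithful even state satisfies (\ref{eq:ssa}) if and only if $\rho=uv$ for some positive even elements $u\in\Ae(A\cup B)$ and $v\in\Ae(B\cup C)$.
\end{thm}

Let $\Le$ be the linear span of all $a_i$ and $a_i^*$, with the inner product given by
\[
\<b,c\>1=b^*c+cb^*.
\]
Then $\Le=\bigoplus_x\Le_x$ and $\Le\cap\Ae(A)=\Le_A$. A faithful quasi-free state has a density $\rho=e^{-H}$, where $H$ is a self-adjoint linear combination of products of two elements of $\Le$. The formula $h(b)=Hb-bH$ defines a self-adjoint operator on $\Le$, and
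\begin{equation}\label{eq:flow}
\rho^{it}b\rho^{-it}=e^{-ith}(b),\qquad h(b^*)=-h(b)^*,\qquad b\in\Le.
\end{equation}

\section{Positive contractions and projections along a chain}

In this section, $\He$ is any separable Hilbert space. A chain is an increasing sequence of projections $(p_k)_{k\in\mathbb Z}$, with $p_k=0$ for all sufficiently small $k$ and $p_k=1$ for all sufficiently large $k$. We put $p_{k,l}=p_l-p_{k-1}$. A self-adjoint operator $T$ has width $w$ if $Tp_k\He\subseteq p_{k+w}\He$ for all $k$. In this case $T$ maps $p_{k,l}\He$ into $p_{k-w,l+w}\He$.

We use two classical devices. One is the dilation of a positive contraction to a projection \cite{halmos}. The other is the chain formed by the images of $D^{1/2}p_k$, for $D\ge0$, which underlies Cholesky and Fej\'er--Riesz factorization \cite{rosenblum}.

\begin{lemma}\label{lemma:cut}
Let $0\le Y\le1$ have width $1$. Let $\Pi_0$ and $\Pi_1$ be the projections onto $\ker Y$ and $\ker(1-Y)$. For every $m\in\mathbb Z$ there is a projection $X$, such that
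\[
p_m\le X\le p_{m+56},\qquad \Pi_0X\Pi_1=0.
\]
\end{lemma}

{\it Proof.} The operator $D=Y-Y^2$ is positive and has width $2$. For $j=1,\dots,7$, put $k_j=m+8j-4$ and let $\Rr_j$ be the image of $Dp_{k_j-1,k_j+2}$. Then
\[
\Rr_j\subseteq p_{m+8j-7,\,m+8j}\He.
\]
So these spaces are mutually orthogonal. They are also annihilated by $\Pi_0$ and $\Pi_1$. Choose $j$ for which $\delta=\dim\Rr_j$ is smallest, and put $k=k_j$ and $\Rr=\bigoplus_{i\ne j}\Rr_i$. Then $\dim\Rr\ge6\delta$.

Let $X_0$ be the projection onto the closure of $p_k\He+Yp_k\He$, so that $p_k\le X_0\le p_{k+1}$. Let $F$ be the projection onto the image of $D^{1/2}p_k$. Then $FD^{1/2}p_k=D^{1/2}p_k$. Since $p_kD(1-p_{k+2})=0$, we also have $FD^{1/2}(1-p_{k+2})=0$. Define
\[
T=YX_0Y+(1-Y)X_0(1-Y)+2D^{1/2}FD^{1/2}.
\]
Using $Y^2+(1-Y)^2+2D=1$, we obtain
\begin{equation}\label{eq:T}
0\le T\le1,\qquad Tp_{k-1}=p_{k-1},\qquad T(1-p_{k+2})=0,\qquad \Pi_0T\Pi_1=0.
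\end{equation}

Next we bound the rank of $T-T^2$. For $\xi,\eta\in p_k\He$,
\[
(1-X_0)Y(\xi+Y\eta)=-(1-X_0)D\eta=-(1-X_0)Dp_{k-1,k}\eta.
\]
Hence $(1-X_0)YX_0$ has rank at most $\delta$, and $M=X_0Y-YX_0$ has rank at most $2\delta$. Moving $X_0$ to the right in the definition of $T$ gives
\[
T-X_0=(2Y-1)M+2D^{1/2}(FD^{1/2}-D^{1/2}X_0).
\]
By (\ref{eq:T}), $T-X_0=p_{k,k+2}(T-X_0)$. The operator $p_{k,k+2}D^{1/2}$ has the same rank as $Dp_{k,k+2}$, which is at most $\delta$. Thus $T-X_0$ has rank at most $3\delta$, and
\[
T-T^2=(1-T)(T-X_0)-(T-X_0)X_0
\]
has rank at most $6\delta$.

Let $\Ne$ be the image of $T-T^2$. It lies in $p_{k,k+2}\He$, so it is orthogonal to $\Rr$. By the rank bound, there is a partial isometry $v$ with initial space $\Ne$ and final space contained in $\Rr$. By (\ref{eq:T}), $T$ acts as $1$ on $\Rr_i$ for $i<j$ and as $0$ for $i>j$, so $\Rr$ reduces $T$. Let $T'$ be equal to $0$ on $\Rr$ and to $T$ on $\Rr^\perp$. Put
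\[
X=T'+v(T-T^2)^{1/2}+(T-T^2)^{1/2}v^*+v(1-T)v^*.
\]
On $\Ne\oplus v\Ne\cong\Ne\oplus\Ne$, this is the projection
\[
\begin{pmatrix}T&(T-T^2)^{1/2}\\ (T-T^2)^{1/2}&1-T\end{pmatrix}.
\]
On the orthogonal complement, $X$ agrees with $T'$, which is a projection there. Moreover, $X$ acts as $1$ on $p_m\He$ and as $0$ on $(1-p_{m+56})\He$. Finally, $\Pi_0$ and $\Pi_1$ annihilate $\Rr$, so that $\Pi_0X\Pi_1=\Pi_0T\Pi_1=0$.

\qed

The next statement is a finite width counterpart of interpolation by projections in $C^*$-algebras of real rank zero \cite{brown}.

\begin{lemma}\label{lemma:interpolation}
Let $0\le Y\le1$ have width $w\ge1$. There is a projection $Q$ of width $112w$ that coincides with $Y$ on $\ker(Y-Y^2)$.
\end{lemma}

{\it Proof.} The operator $Y$ has width $1$ for the chain $(p_{wk})_k$. By Lemma \ref{lemma:cut}, there are projections $X_j$, $j\in\mathbb Z$, with
\[
p_{56wj}\le X_j\le p_{56w(j+1)},\qquad \Pi_0X_j\Pi_1=0.
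\]
The differences $G_j=X_j-X_{j-1}$ are mutually orthogonal projections with sum $1$, and only finitely many of them are nonzero. Let $Q_j\le G_j$ be the projection onto the image of $G_j\Pi_1$, and put $Q=\sum_jQ_j$. Then $Q\Pi_1=\sum_jG_j\Pi_1=\Pi_1$. Also $Q\Pi_0=0$, because $\Pi_0G_j\Pi_1=0$. So $Q=Y$ on $\ker(Y-Y^2)=(\Pi_0+\Pi_1)\He$. The bound on the width follows from $Q_j\le p_{56w(j+1)}-p_{56w(j-1)}$.

\qed

We will need to remove one part of $Y-Y^2$ and leave another part unchanged.

\begin{lemma}\label{lemma:part}
Let $Y$ be self-adjoint of width $w\ge1$. Suppose that $Y-Y^2=D+D'$, where $D$ and $D'$ are positive of width $2w$, $DD'=0$ and $YD=DY$. Then there is a self-adjoint operator $E$ of width $224w$, vanishing on $\ker D$, such that
\begin{equation}\label{eq:riccati}
D+E-YE-EY-E^2=0.
\end{equation}
\end{lemma}

{\it Proof.} The operator $L=(D')^{1/2}$ commutes with $Y$. Its image $\Ke$ reduces $Y$, and $Y-Y^2=D'$ on $\Ke$. On $\He\oplus\Ke$, put
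\[
\hat Y=\begin{pmatrix}Y&L\\ L&1-Y\end{pmatrix}.
\]
Then $\hat Y-\hat Y^2=D\oplus0$ is positive, so that $0\le\hat Y\le1$. Let $F_k$ be the projection onto the image of $Lp_k$. Then $(p_k\oplus F_k)_k$ is a chain in $\He\oplus\Ke$. The identity
\[
\hat Y(\xi\oplus L\eta)=(Y\xi+D'\eta)\oplus L\bigl(\xi+(1-Y)\eta\bigr)
\]
shows that $\hat Y$ has width $2w$ for this chain.

Let $\hat Q$ be the projection given by Lemma \ref{lemma:interpolation}. The self-adjoint operator $\hat Q-\hat Y$ has width $224w$ and vanishes on $\ker D\oplus\Ke$. Hence it has the form $E\oplus0$, where $E$ has width $224w$ and vanishes on $\ker D$. The upper left entry of $\hat Q^2=\hat Q$ reads $(Y+E)^2+D'=Y+E$, which is (\ref{eq:riccati}).

\qed

\section{Structure of finite range projections and Markov states}

We return to the space $\He=\bigoplus_{x\in\Lambda}\He_x$. The constants below are not optimized.

\begin{thm}\label{thm:main}
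Let $P$ be a projection of range $r>0$ on $\He$, and let $\Lambda$ have a $(12000r,R)$-colouring. Then $P\He$ has an orthonormal basis, each vector of which is supported in a set of diameter at most $R+8000r$.
\end{thm}

We will split off a subprojection of $P$ around each set of the first colour, in such a way that the remainder is still local along the other two colours. These two colours form a one-dimensional space, on which the remainder is easily decomposed.

By rescaling the metric, we may suppose that $r=1$. Put $n=4000$ and let $\Ue,\We,\Ze$ be the three families of the colouring. Let $\Lambda'$ be the union of all members of $\We$ and $\Ze$. For a pair $e=(W,Z)\in\We\times\Ze$, define the bridge
\[
B_e=\{x\in Z:\ d(x,W)\le n\}.
\]
Its $k$-th layer, $1\le k\le n$, consists of the points with $k-1<d(x,W)\le k$. Since distinct members of a family are at distance greater than $3n$, distinct bridges are at distance greater than $n$.

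Let $\Gamma$ be the graph obtained from the vertex set $\We\cup\Ze$ by adding a path
\[
W,\ (e,1),\ \dots,\ (e,n),\ Z
\]
for each $e=(W,Z)$ with $B_e\neq\emptyset$. Define $\pi:\Lambda'\to\Gamma$ by sending the $k$-th layer of $B_e$ to $(e,k)$, and every other point to the member of $\We\cup\Ze$ that contains it. For $x,y\in\Lambda'$ and any integer $t\le n$,
\begin{equation}\label{eq:lipschitz}
d(x,y)\le t\quad\Longrightarrow\quad d_\Gamma(\pi(x),\pi(y))\le t.
\end{equation}
Indeed, if $d(x,y)\le t$ and $\pi(x)\neq\pi(y)$, the separation of the sets forces $\pi(x)$ and $\pi(y)$ to lie on one path from some $W$ to some $Z$. The positions on this path are given by $\min\{\lceil d(\,\cdot\,,W)\rceil,n+1\}$, and so differ by at most $t$.

We say that an operator $T$ supported in $\Lambda'$ has $\Gamma$-width $t$ if $T_{xy}=0$ whenever $d_\Gamma(\pi(x),\pi(y))>t$. The $\Gamma$-widths add under multiplication. By (\ref{eq:lipschitz}), integer range $t\le n$ implies $\Gamma$-width $t$.

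Finally, we cut each bridge in the middle. This divides $\Lambda'$ into cells
\[
\Lambda_V=\{x\in\Lambda':\ d_\Gamma(\pi(x),V)\le n/2\},\qquad V\in\We\cup\Ze.
\]
An operator supported in $\Lambda'$ will be called cellular if it has no matrix elements between distinct cells.

In the next two lemmas, we fix $U\in\Ue$ and write
\[
f(x)=d(x,U),\qquad \Omega=\{0<f\le10\}.
\]
Then $\Omega$ is a finite subset of $\Lambda'$. Cutting a single bridge need not disconnect $\Omega$, so we pass to an infinite cyclic cover in order to apply Section 3. Coverings were used to localize free fermion systems in a different way in \cite{hastings}.

\begin{lemma}\label{lemma:holes}
There is a self-adjoint operator $Y_U$, supported in $\{f\le10\}$, such that
\begin{enumerate}
\item[(i)] $PY_U=Y_U$ and $Y_U1_U=P1_U$,
\item[(ii)] $1_\Omega Y_U1_\Omega$ has $\Gamma$-width $450$,
\item[(iii)] $D_U:=Y_U-Y_U^2$ is supported in $\Omega$, has $\Gamma$-width $900$, and annihilates all vectors supported in the layers $1001,\dots,3000$ of any bridge.
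\end{enumerate}
\end{lemma}

{\it Proof.} Put $\chi=1_{\{f\le7\}}$ and $q=1_{\{f>2\}}$, and define
\[
Y_0=P\chi P,\qquad Y=qY_0q,\qquad J=(\chi P-P\chi)P,\qquad G=(1-q)Y_0q.
\]
These operators have range $2$. The operator $J$ is supported in $\Sigma:=\{5<f\le9\}$, $G$ is supported in $\{0<f\le4\}$, and $Y$ in $\{2<f\le8\}$. Put $D=J^*J$ and $D'=G^*G$. Since $J=(1-P)\chi P$, we have $D=Y_0-Y_0^2$. Moreover, $Y$ and $Y_0$ agree on vectors supported in $\{f>4\}$. It follows that
\begin{equation}\label{eq:relations}
Y-Y^2=D+D',\qquad DD'=0,\qquad YD=DY,\qquad P_\Omega D=1_\Sigma D=D,
\end{equation}
where $P_\Omega=1_\Omega P1_\Omega$.

Fix a bridge $B_e$ that meets $\Omega$. Let $g:\Omega\to\mathbb Z/(n+1)\mathbb Z$ be equal to $k$ on the $k$-th layer of $B_e$ and to $0$ elsewhere. The cyclic distance between $g(x)$ and $g(y)$ is at most $d_\Gamma(\pi(x),\pi(y))$. Let $\tilde\He$ be the direct sum of copies of $\He_x$, indexed by the pairs $(x,k)\in\Omega\times\mathbb Z$ with $k\equiv g(x)$. For $T$ supported in $\Omega$, define its lift by
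\[
\tilde T_{(x,k),(y,l)}=\begin{cases}T_{xy}&\text{if } |k-l|\le n/2,\\ 0&\text{otherwise.}\end{cases}
\]
The lift is bounded because $\Omega$ is finite. Lifting is linear and preserves adjoints. It also preserves products of operators whose $\Gamma$-widths add up to at most $n/2$.

For $0\le k\le n$, let $p_k$ be the projection onto the summands $(x,l)$ with $l\le k$. Put $p_k=0$ for $k<0$ and $p_k=1$ for $k>n$. This is a chain in $\tilde\He$. We identify $p_{1,n}\tilde\He$ with $\He_{\Omega\cap B_e}$. If $T$ has $\Gamma$-width $t\le n/2$, then $\tilde T\xi=T\xi$ for every $\xi\in p_{t+1,n-t}\tilde\He$. If $T$ is also self-adjoint, then $\tilde T$ has width $t$.

The relations (\ref{eq:relations}) hold for the lifts, and $\tilde D=\tilde J^*\tilde J$ and $\tilde D'=\tilde G^*\tilde G$ are positive. By Lemma \ref{lemma:part} with $w=2$, there is a self-adjoint operator $K$ on $\tilde\He$ of width $448$, such that
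\begin{equation}\label{eq:K}
\tilde D+K-\tilde YK-K\tilde Y-K^2=0,\qquad \tilde P_\Omega K=\tilde 1_\Sigma K=K.
\end{equation}
The last two equalities hold because the image of $K$ is contained in that of $\tilde D$. Regard $K'=p_{2,n-1}Kp_{2,n-1}$ as an operator on $\He$, supported in $\Sigma\cap B_e$, and put
\[
E_e=PK'P=P_\Omega K'P_\Omega.
\]
Then $E_e$ is self-adjoint, is supported in $\{4<f\le10\}\cap B_e$ and has $\Gamma$-width $450$. If $\xi\in p_{451,n-450}\tilde\He$, then both $\tilde P_\Omega\xi$ and $K\tilde P_\Omega\xi=K\xi$ lie in $p_{2,n-1}\tilde\He$. Therefore
\begin{equation}\label{eq:agree}
E_e\xi=\tilde P_\Omega K\tilde P_\Omega\xi=K\xi,\qquad \xi\in p_{451,n-450}\tilde\He.
\end{equation}

Now let $E=\sum_eE_e$, the sum being taken over the finitely many bridges that meet $\Omega$, and put $Y_U=Y_0+E$. Properties (i) and (ii) are clear. Since $Y_0E=YE$, we have
\[
D_U=D+E-YE-EY-E^2.
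\]
This operator is supported in $\Omega$ and has $\Gamma$-width $900$. Let $\xi\in\He_\Omega$ be supported in the layers $1001,\dots,3000$ of $B_e$. The vectors $\xi$, $Y\xi=\tilde Y\xi$ and $E\xi=K\xi$ are supported in the layers $553,\dots,3448$. On these layers $E$ acts as $K$, by (\ref{eq:agree}), while $Y$ and $D$ act as their lifts. Hence $D_U\xi=0$ by (\ref{eq:K}).

\qed

\begin{lemma}\label{lemma:round}
There is a projection $Q_U\le P$, such that $Q_U-Y_U$ is cellular and supported in $\Omega$.
\end{lemma}

{\it Proof.} Let $Q_U$ be the spectral projection of $Y_U$ for $[1/2,\infty)$. Then $Q_U\le P$ by Lemma \ref{lemma:holes} (i), and $Q_U=Y_U$ on $\ker D_U$.

By Lemma \ref{lemma:holes} (iii), $D_U$ is cellular. Its image is therefore a direct sum $\bigoplus_V\Ke_V$, with $\Ke_V\subseteq\He_{\Omega\cap\Lambda_V}$. Moreover, vectors in $\Ke_V$ are supported at $\Gamma$-distance greater than $1000$ from the other cells. The image of $D_U$ is invariant under $Y_U$, so $Y_U\Ke_V\subseteq\He_\Omega$. Then (ii) gives $Y_U\Ke_V\subseteq\He_{\Lambda_V}$, and hence $Y_U\Ke_V\subseteq\Ke_V$. Thus each $\Ke_V$ reduces $Y_U$ and $Q_U$, while $Q_U-Y_U$ vanishes on the orthogonal complement of $\bigoplus_V\Ke_V$.

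\qed

\medskip

{\it Proof of Theorem \ref{thm:main}.} The projections $Q_U$, $U\in\Ue$, are supported in disjoint sets of diameter at most $R+20$, and satisfy $Q_U1_U=P1_U$. Hence
\[
P'=P-\sum_UQ_U
\]
is a projection supported in $\Lambda'$. It remains to find a basis of $P'\He$. This step is similar to the one-dimensional case in \cite{shr}.

By Lemmas \ref{lemma:holes} and \ref{lemma:round}, a matrix element of $P'$ between distinct cells can be nonzero only at $\Gamma$-distance at most $450$. So there are no such elements between two cells indexed by $\We$, or between two cells indexed by $\Ze$. Also, for $e=(W,Z)$, the operator
\[
T_e=1_{\Lambda_Z}P'1_{\Lambda_W}
\]
is supported in $B_e$. Let $\Ne_e$ be its image. The bridges are disjoint, so the spaces
\[
\Me_W=\He_{\Lambda_W}\oplus\bigoplus_{Z\in\Ze}\Ne_{(W,Z)},\qquad
\Me_Z=\He_{\Lambda_Z}\ominus\bigoplus_{W\in\We}\Ne_{(W,Z)}
\]
form an orthogonal decomposition of $\He_{\Lambda'}$.

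For the same reason, $\Me_W$ is the closure of $\He_{\Lambda_W}+P'\He_{\Lambda_W}$. As $P'$ is a projection, $\Me_W$ reduces $P'$. Consequently, $\bigoplus_Z\Me_Z$ reduces $P'$. So does each $\Me_Z$, since $P'$ has no matrix elements between distinct cells indexed by $\Ze$. We obtain
\[
P\He=\bigoplus_{U\in\Ue}Q_U\He\ \oplus\ \bigoplus_{W\in\We}P'\Me_W\ \oplus\ \bigoplus_{Z\in\Ze}P'\Me_Z.
\]
Each summand is supported in a set of diameter at most $R+2n$. The union of orthonormal bases of the summands is the required basis.

\qed

Conversely, a projection of the form (\ref{eq:wannier}) has range $\ell$ if all the supports have diameter at most $\ell$. Together with Section 2.2, this gives the following characterization.

\begin{coro}\label{coro:plane}
Let $\Lambda$ have asymptotic dimension at most two. A projection on $\He$ has finite range if and only if its image has an orthonormal basis with supports of uniformly bounded diameter. If $\Lambda\subset\mathbb R^2$ and the range is $r$, then the diameter can be bounded by $44000r$.
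\end{coro}

Since the spaces $\He_x$ may be infinite dimensional, we may take $\Lambda=\mathbb Z^2$ and $\He_x=\ell^2(\mathbb Z^{d-2})\otimes\mathbb C^m$. This extends the result of \cite{shr} from one axis to two.

\begin{coro}
Let $d\ge2$ and let $P$ be a projection of finite range on $\ell^2(\mathbb Z^d)\otimes\mathbb C^m$. For any two coordinate axes, the image of $P$ has an orthonormal basis whose supports have uniformly bounded extent along both axes.
\end{coro}

\subsection{Quasi-free Markov states}

We now use the setting of Section \ref{sec:car}. A state will be called locally Markov with range $r>0$ if, for every $x\in\Lambda$, the equality (\ref{eq:ssa}) holds with
\[
A=\{x\},\qquad B=\{y:\ 0<d(x,y)\le r\},\qquad C=\{y:\ d(x,y)>r\}.
\]
In particular, a Markov network on a graph is locally Markov with range $1$.

\begin{thm}\label{thm:markov}
Let $\Lambda$ be finite with a $(12000r,R)$-colouring, and put $\ell=R+8000r$. If a faithful quasi-free state is locally Markov with range $r$, then its density has the form (\ref{eq:gibbs}), where $\epsilon_k>0$,
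\begin{equation}\label{eq:modes}
b_kb_l+b_lb_k=0,\qquad b_k^*b_l+b_lb_k^*=\delta_{kl},
\end{equation}
and each $b_k\in\Le$ is supported in a set of diameter at most $\ell$. Conversely, a state of this form satisfies (\ref{eq:ssa}) for every partition with $d(A,C)>\ell$.
\end{thm}

{\it Proof.} Fix $x$ and let $A,B,C$ be as in the definition above. By Theorem \ref{thm:factor}, $\rho=uv$ with positive even $u\in\Ae(A\cup B)$ and $v\in\Ae(B\cup C)$. Since $\rho$ is invertible and self-adjoint, $u$ and $v$ are invertible and commute. As $v$ commutes with $\Ae(A)$, we get from (\ref{eq:flow}) that
\[
e^{-ith}(b)=u^{it}bu^{-it}\in\Le_{A\cup B},\qquad b\in\Le_x.
\]
So $e^{-ith}$ has range $r$ for all $t\in\mathbb R$. The spectral projections of $h$ are linear combinations of these operators, hence they have range $r$ as well.

Apply Theorem \ref{thm:main}, with $\He=\Le$, to the spectral projection of each negative eigenvalue. This gives an orthonormal basis $(b_k)$ of the negative spectral subspace, with supports of diameter at most $\ell$ and $h(b_k)=-\epsilon_kb_k$. By (\ref{eq:flow}), the elements $b_k^*$ form an orthonormal basis of the positive spectral subspace. The relations (\ref{eq:modes}) are just $\<b_k^*,b_l\>=0$ and $\<b_k,b_l\>=\delta_{kl}$. For $H'=\sum_k\epsilon_kb_k^*b_k$ and $c\in\Le$, we have
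\[
H'c-cH'=\sum_k\epsilon_k\bigl(\<b_k^*,c\>b_k^*-\<b_k,c\>b_k\bigr)=h(c).
\]
Thus $H-H'$ commutes with $\Ae$ and is a scalar. The projections $b_k^*b_k$ commute with one another, so (\ref{eq:gibbs}) follows.

For the converse, let $d(A,C)>\ell$. No $b_k$ has a support meeting both $A$ and $C$. The commuting factors in (\ref{eq:gibbs}) can therefore be collected into positive even elements of $\Ae(A\cup B)$ and $\Ae(B\cup C)$, and Theorem \ref{thm:factor} gives (\ref{eq:ssa}).

\qed

Theorems \ref{thm:graphs} and \ref{thm:markov} now answer the question of Brown and Poulin for quasi-free states on planar graphs.

\begin{coro}
There is an absolute constant $\ell$, such that every faithful quasi-free Markov network on a finite connected planar graph is the Gibbs state of a sum of mutually commuting even terms, each supported in a set of diameter at most $\ell$. The same holds for graphs embeddable in any fixed closed surface, with $\ell$ depending only on the surface.
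\end{coro}

\begin{thebibliography}{99}

\bibitem{bonamy} M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot, A. Scott, Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces, J. Eur. Math. Soc. {\bf 26} (2024), 3739-3791

\bibitem{brown} L.G. Brown, Interpolation by projections in $C^*$-algebras of real rank zero, J. Operator Theory {\bf 26} (1991), 383-387

\bibitem{bropou} W. Brown, D. Poulin, Quantum Markov networks and commuting Hamiltonians, arXiv:1206.0755 (2012)

\bibitem{cmst} L. Chen, T. Mazaheri, A. Seidel, X. Tang, The impossibility of exactly flat non-trivial Chern bands in strictly local periodic tight binding models, J. Phys. A {\bf 47} (2014), 152001

\bibitem{halmos} P.R. Halmos, Normal dilations and extensions of operators, Summa Brasil. Math. {\bf 2} (1950), 125-134

\bibitem{hastings} M.B. Hastings, Classifying quantum phases with the Kirby torus trick, Phys. Rev. B {\bf 88} (2013), 165114

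\bibitem{jencova} A. Jen\v cov\'a, The structure of strongly additive states and Markov triplets on the CAR algebra, J. Math. Phys. {\bf 51} (2010), 112103

\bibitem{leipou} M.S. Leifer, D. Poulin, Quantum graphical models and belief propagation, Ann. Phys. {\bf 323} (2008), 1899-1946

\bibitem{moriya} H. Moriya, Markov property and strong additivity of von Neumann entropy for graded quantum systems, J. Math. Phys. {\bf 47} (2006), 033510

\bibitem{read} N. Read, Compactly supported Wannier functions and algebraic $K$-theory, Phys. Rev. B {\bf 95} (2017), 115309

\bibitem{rosenblum} M. Rosenblum, Vectorial Toeplitz operators and the Fej\'er--Riesz theorem, J. Math. Anal. Appl. {\bf 23} (1968), 139-147

\bibitem{shr} P. Sathe, F. Harper, R. Roy, Compactly supported Wannier functions and strictly local projectors, J. Phys. A {\bf 54} (2021), 335302

\bibitem{saroy} P. Sathe, R. Roy, Topological triviality of flat Hamiltonians, Phys. Rev. B {\bf 111} (2025), L041105

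\end{thebibliography}
\end{document}
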